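# A short proof of the relative isoperimetric inequality for submanifolds with free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Weng proved a relative isoperimetric inequality for submanifolds with free boundary on a convex hypersurface, which is sharp in codimension at most two. We give a short proof of their theorem, including the equality case. The idea is to run the Alexandrov–Bakelman–Pucci (ABP) method with strict boundary inequalities in place of exact Neumann conditions. This removes the regularity theory at the corner, the limiting argument for normal cones and the thin-shell limit.

## 1. Introduction

Let $M\subset\mathbb R^N$, $N=n+m$, be a compact smooth $n$-dimensional submanifold. Its boundary consists of two compact smooth pieces $\Sigma$ and $\Gamma$, which meet along their common boundary $\gamma$ at an arbitrary angle. Any of $\Sigma,\Gamma,\gamma$ may be empty. We write $g$ for the induced metric, $\nu$ for the outer unit conormal, $\mathrm{II}$ for the second fundamental form and $H=\operatorname{tr}\mathrm{II}$ for the mean curvature vector. The open unit ball in $\mathbb R^k$ is $B^k$, and $\mathbb S^{k-1}=\partial B^k$.

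We say that $M$ has *free boundary* $\Gamma$ on a convex hypersurface $S$ if $\Gamma\subset S$ and $-\nu$ is the outer unit normal of $S$ along $\Gamma$. We use only the following consequence:

$$
\langle q-p,\nu(p)\rangle\ge 0\qquad\text{for all }p,q\in\Gamma. \tag{1}
$$

Put $b_{n,m}=1$ for $m\le2$, and

$$
b_{n,m}^{\,n}=\frac{(n+m)|B^{n+m}|}{m|B^n||B^m|}=\frac{|\mathbb S^{N-1}|}{|\mathbb S^{m-1}|\,|B^n|}\qquad\text{for } m\ge2 .
$$

The two definitions agree for $m=2$, because $|\mathbb S^{n+1}|=2\pi|B^n|$.

**Theorem.** *Let $n\ge1$ and $m\ge0$, and assume (1). Then*

$$
\frac{|\Sigma|+\int_M|H|}{|\partial B^n|}\ \ge\ \Big(\frac12\Big)^{1/n} b_{n,m}\Big(\frac{|M|}{|B^n|}\Big)^{\frac{n-1}{n}}. \tag{2}
$$

*If $m\le2$, equality holds if and only if $M$ is a flat half $n$-ball with flat face $\Gamma$.*

This contains the main theorem of Liu, Wang and Weng [11, Theorem 1.2].

### Previous work

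For domains ($m=0$) the theorem is due to Choe, Ghomi and Ritoré [6], who used their theory of restricted normal cones [5]. Krummel [10] proved the sharp inequality for area minimizers in every codimension. For $\Gamma=\emptyset$, Brendle [2] proved (2) without the factor $2^{-1/n}$, extending Cabré's ABP proof of the isoperimetric inequality [3].

The proof in [11] solves a Neumann problem with $\partial_\nu u=1$ on $\Sigma$ and $\partial_\nu u=0$ on $\Gamma$. It first reduces to a right angle along $\gamma$, in order to obtain $C^1$ regularity there. It then estimates generalized normal cones by lifting them to the graph of $u$, treating finite sets, and passing to a Hausdorff limit as in [5]. It concludes with Brendle's limit over thin spherical shells. The equality case needs an additional first variation argument.

For domains, there are two later simplifications, both developed for the more general capillary problem.

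- Fusco, Julin and Morini [7] replace normal cones by subdifferentials; see also [8]. They still pass to a limit from finite sets. They treat the corner by Hölder regularity on Lipschitz domains and a viscosity inequality along $\gamma$.
- Anastasi, Julin and Morini [1] replace the measure estimate by an inclusion, using nonlinear supporting functions and an operator adapted to a uniformly convex approximation of the obstacle. They also need the viscosity analysis at the corner. They do not treat submanifolds or characterize equality.

### What is new

The contribution of this paper is the proof. We require only

$$
\partial_\nu u>1\ \text{ on }\Sigma,\qquad \partial_\nu u>0\ \text{ on }\Gamma .
$$

This costs an arbitrarily small amount of flux and has three consequences.

1. **No analysis at the corner.** The boundary data need not jump. We can round off the corner and solve a classical Neumann problem on a smooth manifold.
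2. **No normal cones or limits of finite sets.** Strictness on $\Gamma$ gives a uniform gap. One finite subset of $\Gamma$ then suffices, and the resulting contact points are interior (Lemma 1).
3. **No thin shells.** Strictness on $\Sigma$ allows slopes of length exactly one. A single application of the area formula on the unit sphere gives the constant (Lemma 2).

The equality case follows from the same approximate solutions and Harnack's inequality, with no first variation argument.

The reflection in Lemma 1 is the mechanism behind the finite case in [5, 11, 7]. Lemma 2 is Brendle's Jacobian estimate [2], transferred to the unit normal bundle in the manner of Chern and Lashof [4]. Both lemmas are proved in full below.

### Standard facts used

Besides the area formula, we use two textbook facts about Riemannian manifolds with *smooth*, possibly empty, boundary. Fix $\alpha\in(0,1)$.

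**(N) The Neumann problem.** Let $D$ be compact and connected. If $f$ is Lipschitz on $D$, $h$ is smooth on $\partial D$, and $\int_Df=\int_{\partial D}h$, then some $u\in C^{2,\alpha}(D)$ satisfies $\Delta u=f$ and $\partial_\nu u=h$. See [12, Chapter 5, §7] and [9, §6.7].

**(H) Harnack compactness.** Let $L$ be connected and $x_0\in L$. Let $u_k$ be $C^{2,\alpha}$ functions, defined near any given compact subset of $L$ for large $k$. Suppose that $u_k(x_0)=0$ and that the $u_k$ are uniformly bounded below. Suppose also that $\Delta u_k$ is locally bounded in $C^{0,1}$ and $\partial_\nu u_k$ is locally bounded in $C^2$. Then a subsequence converges in $C^2_{\rm loc}(L)$, up to the boundary.

Indeed, Harnack's inequality [9, Theorems 8.17 and 8.18] gives local uniform bounds. Near the boundary one applies it after reflecting $u_k+t\,\partial_\nu u_k(y)$ evenly in Fermi coordinates $(y,t)$. The Schauder estimates [9, §§6.1, 6.7] then give local $C^{2,\alpha}$ bounds. Fact (H) is needed only for the equality case.

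## 2. Half of all directions give an interior minimum

In this section and the next, $D\subset\mathbb R^N$ is a compact $n$-dimensional submanifold with smooth boundary and codimension $m\ge2$. We are given a compact set $K\subset\partial D$ and a function $u\in C^2(D)$ such that

$$
\langle q-p,\nu(p)\rangle\ge0\ \ (p,q\in K),\qquad
\partial_\nu u>0\ \text{ on }K,\qquad
\partial_\nu u>1\ \text{ on }\partial D\setminus K. \tag{3}
$$

For $\xi\in\mathbb S^{N-1}$ put $w_\xi(x)=u(x)-\langle\xi,x\rangle$. Let $G\subset\mathbb S^{N-1}$ be the open set of those $\xi$ for which $w_\xi$ attains its minimum over $D$ only at interior points.

**Lemma 1.** $|G|\ge\frac12|\mathbb S^{N-1}|$.

*Proof.* A boundary point at which $\partial_\nu w_\xi=\partial_\nu u-\langle\xi,\nu\rangle$ is positive is not a minimum point. This excludes all of $\partial D\setminus K$, so we may assume $K\ne\emptyset$. It also excludes every $p\in K$ with $\langle\xi,\nu(p)\rangle\le0$. Such pairs $(p,\xi)$ form a compact set, so there is $\eta>0$ with

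$$
w_\xi(p)\ge\min_Dw_\xi+\eta\qquad\text{whenever }p\in K\text{ and }\langle\xi,\nu(p)\rangle\le0 .
$$

The functions $w_\xi$ are equicontinuous. Hence there is a finite set $X\subset K$ with $\min_Xw_\xi<\min_Kw_\xi+\eta$ for all $\xi$.

For $p\in X$, let $V_p$ be the set of $\xi\in\mathbb S^{N-1}$ for which $p$ is the unique minimum point of $w_\xi$ on $X$. These sets are disjoint, and they cover the sphere up to finitely many hyperplane sections. It therefore suffices to show that $G$ contains at least half of each $V_p$.

Let $\xi\in V_p$ and $t=\langle\xi,\nu(p)\rangle$. If $t\le0$, then

$$
\min_Kw_\xi>w_\xi(p)-\eta\ge\min_Dw_\xi ,
$$

so $\xi\in G$. If $t>0$, then the mirror image $\xi'=\xi-2t\nu(p)$ also lies in $V_p$, because for $q\in X\setminus\{p\}$

$$
w_{\xi'}(q)-w_{\xi'}(p)=w_\xi(q)-w_\xi(p)+2t\langle q-p,\nu(p)\rangle>0 .
$$

Thus a reflection maps $V_p\cap\{t>0\}$ into $V_p\cap\{t\le0\}$. The latter set therefore has measure at least $\frac12|V_p|$, and it lies in $G$. ∎

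## 3. The area formula on the unit sphere

Consider the pairs $(x,\theta)$, where $x$ is an interior point of $D$ with $|\nabla u(x)|<1$ and $\theta$ is a unit normal vector at $x$. They form an open subset of the unit normal bundle, which has dimension $N-1$ and carries the measure $dx\,d\theta$. On this subset define

$$
r=\sqrt{1-|\nabla u|^2},\qquad
\Phi=\nabla u+r\theta\in\mathbb S^{N-1},\qquad
Q=\nabla^2u-r\langle \mathrm{II},\theta\rangle .
$$

Let $A$ be the relatively closed set of pairs $(x,\theta)$ such that $x$ minimizes $w_{\Phi(x,\theta)}$ over $D$.

**Lemma 2.** *On $A$ we have $Q\ge0$ and $\operatorname{tr}Q\le\Delta u+|H|$. Moreover,*

$$
\tfrac12|\mathbb S^{N-1}|\le\int_A\det Q\,dx\,d\theta .
$$

*Proof.* The Hessian of $w_\xi$ on $D$ is $\nabla^2u-\langle \mathrm{II},\xi\rangle$. For $\xi=\Phi(x,\theta)$ it equals $Q$ at $x$, so $Q\ge0$ on $A$. Also $\operatorname{tr}Q=\Delta u-r\langle H,\theta\rangle\le\Delta u+|H|$.

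Let $\xi\in G$, and let $x$ minimize $w_\xi$. The tangential part of $\xi$ at $x$ is $\nabla u(x)$. So either $\xi\in\Phi(A)$ or $\xi=\nabla u(x)$. The image of the $C^1$ map $\nabla u\colon D\to\mathbb R^N$ has zero $(N-1)$-dimensional measure, since $n<N-1$. Lemma 1 therefore gives $|\Phi(A)|\ge\frac12|\mathbb S^{N-1}|$.

It remains to compute the Jacobian of $\Phi$ at $(x,\theta)$. Let $W$ be the space of normal vectors at $x$ orthogonal to $\theta$. The normal connection identifies the tangent space of the unit normal bundle with $T_xD\oplus W=\theta^\perp$, and

$$
\langle d\Phi(Y),Y'\rangle=Q(Y,Y')\quad(Y,Y'\in T_xD),\qquad d\Phi(Z)=rZ\quad(Z\in W).
$$

Let $P$ be the orthogonal projection onto $\theta^\perp$. Then $P\circ d\Phi$ is block triangular, with determinant $r^{m-1}\det Q$. On the tangent space $\Phi^\perp$ of the sphere, $P$ multiplies volumes by $\langle\Phi,\theta\rangle=r$. So the Jacobian of $\Phi$ is $r^{m-2}|\det Q|$. Since $m\ge2$ and $r\le1$, this is at most $\det Q$ on $A$. The area formula finishes the proof. ∎

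## 4. Proof of the inequality

If $m<2$, regard $M$ as a submanifold of $\mathbb R^{n+2}$. This changes neither (1) nor (2), so we assume $m\ge2$. We may also assume that $M$ is connected. Indeed, each component satisfies (1), and $t\mapsto t^{(n-1)/n}$ is strictly subadditive on $(0,\infty)$. So the connected case implies (2), with strict inequality, for disconnected $M$.

Set

$$
\lambda=\frac{|\Sigma|+\int_M|H|}{n|M|}.
$$

Then (2) is equivalent to

$$
\tfrac12|\mathbb S^{N-1}|\le\lambda^n\,|\mathbb S^{m-1}|\,|M|. \tag{4}
$$

**Rounding the corner.** Let $\rho$ be the distance to $\gamma$. Since $\gamma$ is a closed $(n-2)$-manifold, for small $\varepsilon>0$ the hypersurface $M\cap\{\rho=\varepsilon\}$ has area $O(\varepsilon)$ and is transverse to $\Sigma$ and $\Gamma$. Remove $\{\rho<\varepsilon\}$ from $M$ and round off the resulting edges. This gives a compact connected domain $M_\varepsilon\subset M\setminus\gamma$ with smooth boundary, which agrees with $M$ on $\{\rho>2\varepsilon\}$ and satisfies

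$$
|\partial M_\varepsilon\cap\{\rho\le3\varepsilon\}|=O(\varepsilon).
$$

If $\gamma=\emptyset$, take $\rho=\infty$ and $M_\varepsilon=M$.

Choose a smooth function $\chi_\varepsilon\colon\partial M_\varepsilon\to[0,1]$ equal to $1$ on $\partial M_\varepsilon\setminus\Gamma$ and to $0$ on $\Gamma\cap\{\rho\ge3\varepsilon\}$. This is possible because the two sets have disjoint closures. Then

$$
\int_{\partial M_\varepsilon}(\chi_\varepsilon+\varepsilon)=|\Sigma|+O(\varepsilon).
$$

**The Neumann problem.** By (N) we can solve

$$
\Delta u_\varepsilon=n\lambda_\varepsilon-|H|\ \text{ in }M_\varepsilon,\qquad
\partial_\nu u_\varepsilon=\chi_\varepsilon+\varepsilon\ \text{ on }\partial M_\varepsilon, \tag{5}
$$

where the constant $\lambda_\varepsilon$ is defined by

$$
n\lambda_\varepsilon|M_\varepsilon|=\int_{\partial M_\varepsilon}(\chi_\varepsilon+\varepsilon)+\int_{M_\varepsilon}|H|.
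$$

In particular, $\lambda_\varepsilon\to\lambda$ as $\varepsilon\to0$.

Since $M_\varepsilon\subset M$, the two conormals agree on $K=\Gamma\cap M_\varepsilon$. Hence (3) holds for $D=M_\varepsilon$ and $u=u_\varepsilon$. Let $A_\varepsilon$ and $Q_\varepsilon$ be as in Section 3. On $A_\varepsilon$ we have $Q_\varepsilon\ge0$ and $\operatorname{tr}Q_\varepsilon\le n\lambda_\varepsilon$, so $\det Q_\varepsilon\le\lambda_\varepsilon^n$ by the arithmetic–geometric mean inequality. Lemma 2 gives

$$
\tfrac12|\mathbb S^{N-1}|\le\int_{A_\varepsilon}\det Q_\varepsilon\le\lambda_\varepsilon^n\,|\mathbb S^{m-1}|\,|M|. \tag{6}
$$

Letting $\varepsilon\to0$ proves (4), and hence (2). ∎

## 5. The equality case

A flat half ball with flat face $\Gamma$ gives equality by direct computation.

Conversely, suppose that $m\le2$ and equality holds. As in Section 4, we may take $m=2$, and $M$ must be connected. Rescale so that $\lambda=1$. Equality in (4) then says that $|M|=\frac12|B^n|$, and that the unit normal bundle $E$ of $M$ has measure $\frac12|\mathbb S^{n+1}|$.

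**Step 1: passing to the limit.** Let $F_\varepsilon$ be the function on $E$ equal to $\det Q_\varepsilon$ on $A_\varepsilon$ and to $0$ elsewhere. We have $F_\varepsilon\le\lambda_\varepsilon^n\to1$, while the mean value of $F_\varepsilon$ is at least $1$ by (6). Hence $F_\varepsilon\to1$ in $L^1(E)$, and almost everywhere along a sequence $\varepsilon\to0$.

Along this sequence, almost every $(x,\theta)\in E$ eventually lies in $A_\varepsilon$ and satisfies

$$
Q_\varepsilon\ge0,\qquad \operatorname{tr}Q_\varepsilon\le n\lambda_\varepsilon\to n,\qquad \det Q_\varepsilon\to1 .
$$

At each such pair $Q_\varepsilon\to g$, by the equality case of the arithmetic–geometric mean inequality.

Fix one such pair $(x_0,\theta_0)$ and normalize $u_\varepsilon(x_0)=0$. Since $x_0$ minimizes $u_\varepsilon-\langle\xi_\varepsilon,\cdot\rangle$ for some unit vector $\xi_\varepsilon$, we have $u_\varepsilon\ge-\operatorname{diam}M$. On any compact subset of $M\setminus\gamma$, the boundary data in (5) eventually equal $1+\varepsilon$ on $\Sigma$ and $\varepsilon$ on $\Gamma$.

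By (H), a subsequence converges in $C^2_{\rm loc}(M\setminus\gamma)$ to a function $u$. It satisfies $\partial_\nu u=1$ on $\Sigma\setminus\gamma$ and $\partial_\nu u=0$ on $\Gamma\setminus\gamma$. Moreover,

$$
|\nabla u|\le1,\qquad \nabla^2u-\sqrt{1-|\nabla u|^2}\,\langle \mathrm{II},\theta\rangle=g \tag{7}
$$

for almost every $(x,\theta)$, and hence, by continuity, for all $(x,\theta)\in E$ with $x\notin\gamma$.

**Step 2: $M$ is flat.** Using (7) for $\theta$ and $-\theta$ gives $\nabla^2u=g$, and $\mathrm{II}=0$ wherever $|\nabla u|<1$. Since $\nabla|\nabla u|^2=2\nabla u$, the function $|\nabla u|^2$ cannot attain its upper bound $1$ at an interior point. So $|\nabla u|<1$ and $\mathrm{II}=0$ throughout the interior.

Thus $M$ lies in an $n$-plane and $\nabla u(x)-x$ is constant. After a rigid motion, $M\subset\mathbb R^n$ and $\nabla u(x)=x$. The interior of $M$ lies in $B^n$, and the boundary conditions give

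$$
\Sigma\subset\partial B^n,\qquad \langle p,\nu(p)\rangle=0\quad\text{for }p\in\Gamma\setminus\gamma .
$$

**Step 3: $M$ is a half ball.** We finish with a volume comparison, as in [11]. If $\Gamma$ were empty, $M$ would be the whole closed ball, contradicting $|M|=\frac12|B^n|$. So choose $p\in\Gamma\setminus\gamma$. By (1), $\langle q,\nu(p)\rangle\ge0$ for all $q\in\Gamma$. Hence the open half ball

$$
U=\{x\in B^n:\langle x,\nu(p)\rangle<0\}
$$

meets neither $\Gamma$ nor $\Sigma$. For small $t>0$ it contains $p-t\nu(p)$, which is an interior point of $M$. Since $U$ is connected, $U\subset M$. Finally, $|U|=|M|$ gives $M=\overline U$. It follows that $\Sigma$ is the hemisphere and $\Gamma$ is the flat face. ∎
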